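\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{open}[theorem]{Open question}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Baire}{\N^{\N}}
\newcommand{\cont}{\mathfrak{c}}
\newcommand{\Wei}{\mathcal{W}}
\newcommand{\Med}{\mathcal{M}}
\newcommand{\Pow}{\mathcal{P}}
\newcommand{\lew}{\le_{\mathrm{W}}}
\newcommand{\ltw}{<_{\mathrm{W}}}
\newcommand{\nlew}{\not\le_{\mathrm{W}}}
\newcommand{\eqw}{\equiv_{\mathrm{W}}}
\newcommand{\lem}{\le_{\mathrm{M}}}
\newcommand{\nlem}{\not\le_{\mathrm{M}}}
\newcommand{\nlet}{\not\le_{\mathrm{T}}}
\newcommand{\cat}{{}^{\smallfrown}}
\newcommand{\pair}[1]{\langle #1\rangle}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\up}{up}
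\DeclareMathOperator{\low}{low}

\title{Maximal chains, maximal antichains, and cofinality in the Weihrauch lattice}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 03D30; Secondary 03D78, 03E35}
\keywords{Weihrauch degrees, Medvedev degrees, maximal chains, maximal antichains, cofinality, intervals}

\begin{document}

\begin{abstract}
We prove in ZFC that the least size of a maximal chain of Weihrauch degrees and the least size of a non-trivial maximal antichain are both equal to $\cont$. We show that the set-cofinality of the Weihrauch lattice is $2^\cont$, and that no union of fewer than $2^\cont$ chains is cofinal. We also determine the order types of its chains, characterize when two arbitrary families admit an intermediate degree, and prove that every infinite interval contains an order-isomorphic copy of the whole lattice. These results answer questions of Lempp, Marcone, and Valenti.
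\end{abstract}

\maketitle

\section{Introduction}

Weihrauch reducibility compares computational problems by asking whether one of them can be solved uniformly with a single call to the other. The resulting lattice $\Wei$ has $2^\cont$ elements, where $\cont:=2^{\aleph_0}$, although there are only countably many reductions. In this paper we determine, for the basic cardinal invariants of its chains and antichains, which of the values $\cont$ and $2^\cont$ is the right one.

A \emph{chain} in a partial order is a set of pairwise comparable elements, and an \emph{antichain} is a set in which no two distinct elements are comparable. Maximality always refers to inclusion. The \emph{set-cofinality} of a partial order is the least size of a subset that contains an upper bound for each element, and \emph{set-coinitiality} is the dual notion. An element \emph{interpolates} a pair $(\mathcal F,\mathcal H)$ of subsets if it is an upper bound for $\mathcal F$ and a lower bound for $\mathcal H$. Embeddings and copies are meant in the sense of partial orders, and $\Pow(\cont)$ is ordered by inclusion.

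Chains and antichains in $\Wei$ were investigated by Lempp, Marcone, and Valenti \cite{LMV}. They proved that no chain is cofinal and that the set-cofinality exceeds $\cont$. They characterized the chains that have an upper bound and, for chains of uncountable cofinality and coinitiality, the pairs that can be interpolated. They also showed that infinite intervals are uncountable and that a non-trivial maximal antichain has size at least $\cont$. Their paper ends with five questions. These concern the sizes and extendibility of chains, the order types of unbounded chains, gaps of type $\omega+\omega^*$, the exact set-cofinality, and maximal antichains.

We strengthen their theorem on cofinal chains to its optimal form: it takes $2^\cont$ chains to form a cofinal set. In particular, the set-cofinality is $2^\cont$ (Theorem~\ref{thm:cof}). We extend the two characterizations to arbitrary families (Theorem~\ref{thm:interpolation}). It follows that there are no gaps of type $\omega+\omega^*$, whereas gaps of type $\omega_1+\omega^*$ do exist (Proposition~\ref{prop:gaps}). We show that $\Wei$ embeds in $\Pow(\cont)$, which determines the order types of its chains (Theorem~\ref{thm:types}), and that every interval is a finite Boolean algebra or contains a copy of $\Wei$ (Theorem~\ref{thm:intervals}).

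The two results that require the most work are about maximality. It is asked in \cite{LMV} whether all chains of size less than $2^\cont$ are extendible. We show that every degree lies in a maximal chain of size $\cont$ (Theorem~\ref{thm:maxchain}), and that there are no smaller ones, since each maximal chain contains a copy of the real line (Theorem~\ref{thm:reals}).

Finally, every countable antichain of non-zero degrees extends to a maximal antichain of size $\cont$ (Theorem~\ref{thm:maxantichain}), so the lower bound of \cite{LMV} is attained. More generally, $2^\lambda$ is the size of a maximal antichain for each infinite $\lambda\le\cont$, but ZFC does not decide whether all cardinals between $\cont$ and $2^\cont$ occur (Theorems~\ref{thm:powers} and~\ref{thm:independence}). This settles the five questions, except for the request of a characterization of all maximal antichains, which we do not provide.

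\subsection{Background}

We refer to \cite{BGP} for an introduction to Weihrauch reducibility. A \emph{problem} $f$ assigns a non-empty set $f(p)\subseteq\Baire$ of \emph{solutions} to each \emph{instance} $p\in\dom(f)\subseteq\Baire$. Numbers and finite tuples are coded by points of $\Baire$ in the usual way. By a \emph{pair} we mean a pair $(\Phi,\Psi)$ of partial computable functionals. It \emph{reduces} $f$ to $g$ if, for every $p\in\dom(f)$,
\[ \Phi(p)\in\dom(g)\quad\text{and}\quad \Psi(p,q)\in f(p)\text{ for all }q\in g(\Phi(p)). \]
If this condition is false for $p$, then the pair \emph{fails at} $p$. We write $f\lew g$ if some pair reduces $f$ to $g$, and we often do not distinguish a problem from its degree.

The lattice $\Wei$ is distributive. Its join is given by $(f_0\sqcup f_1)(i,p):=f_i(p)$ and its meet by $(f_0\sqcap f_1)(p_0,p_1):=\{0\}\times f_0(p_0)\cup\{1\}\times f_1(p_1)$. The empty problem is the least element, there is no maximal element, and $\Wei_0$ denotes the set of non-zero degrees. A countable family $(f_n)$ has the upper bound $\bigsqcup_n f_n$, given by $(n,p)\mapsto f_n(p)$.

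For $A,B\subseteq\Baire$, we write $A\lem B$ if a computable functional maps all of $B$ into $A$. This defines the distributive lattice $\Med$ of Medvedev degrees, whose meet is $A\wedge B:=0\cat A\cup 1\cat B$. Let $\id_A$ be the identity on $A$, and put $\id:=\id_{\Baire}$ and $\id_p:=\id_{\{p\}}$. Then $\id_A\lew f$ iff $\dom(f)\lem A$. We call $f$ \emph{computable} if $f\lew\id$, in which case $f\eqw\id_{\dom(f)}$. Thus the computable degrees form a reversed copy of $\Med$.

For $A\neq\emptyset$, let $c_A$ be the problem whose only instance is $0^\N$, with solution set $A$. For $z\subseteq\N$, let $\chi_z\colon\N\to\{0,1\}$ be its characteristic function. For $p\in\Baire$, put $p^+:=\{\pair{p,y} : y\nlet p\}$. We will repeatedly use the classical fact that there is a Turing antichain of size $\cont$ above any given Turing degree (see \cite[Ch.~V]{Odifreddi}). We also need the following three results.

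\begin{theorem}[{\cite[Prop.~3.15]{HP}}]\label{thm:HP}
No strictly increasing $\omega$-sequence in $\Wei$ has a supremum.
\end{theorem}

\begin{theorem}[{\cite[Thm.~1.4]{LMPSV}}]\label{thm:covers}
A problem $f$ is a minimal cover of $h$ iff $f\eqw h\sqcup\id_p$ for some $p$ with $\id_p\nlew h$ and $\id_{p^+}\lew h$.
\end{theorem}

For computable problems, that is, for $\Med$, this is due to Dyment \cite{Dyment}.

\begin{lemma}[{\cite[Lem.~2.3]{LMPSV}}]\label{lem:chi}
If $f\nlew h$, then $f\sqcap\chi_z\lew h$ for only countably many $z\subseteq\N$.
\end{lemma}

\section{Two results on Medvedev reducibility}

This section collects what we need about $\Med$. Terwijn \cite[Thm.~2.10]{Terwijn} showed that an interval of $\Med$ is a finite Boolean algebra or contains an antichain of size $2^\cont$. We need the second alternative in the form of an embedding of $\Pow(\cont)$, so we include a proof. The hypothesis of the next lemma and the case distinction that follows it come from \cite{ST,Terwijn}; the construction in the lemma is different.

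\begin{lemma}\label{lem:medvedev}
Assume that $B\wedge F\nlem A$ for every finite $F\subseteq A$. Then the interval $[A\wedge B,B]$ of $\Med$ contains a copy of $\Pow(\cont)$.
\end{lemma}

\begin{proof}
Let $(\Phi_e)$ list the computable functionals. We build points $w_e=n_e\cat\pair{p_e,v_e}$, with $n_0<n_1<\cdots$, $p_e\in A$, and $v_e\in\{0^\N,1^\N\}$. With $W:=\{w_e : e\in\N\}$, we ensure the following for each $e$.
\begin{itemize}
\item[$(R_e)$] For every $u\in\Baire$, the functional $\Phi_e$ does not map the set $\{w_e\}\cup\{n_e\cat\pair{p_e,\sigma\cat u} : \sigma\in\N^{<\N}\}$ into $B\wedge W$.
\end{itemize}

At stage $e$, choose $n=n_e$ above all earlier $n_i$ and all numbers reserved so far. Since $B\wedge\{p_i : i<e\}\nlem A$, there is $p=p_e\in A$ such that $y:=\Phi_e(n\cat\pair{p,0^\N})$ is undefined or lies outside $B\wedge\{w_i : i<e\}$. If $y$ is undefined or does not begin with $1,n$, let $v_e:=0^\N$ and reserve $y(1)$ if $y$ is defined. Then $w_e$ witnesses $(R_e)$.

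Otherwise, fix $k$ such that $\Phi_e(n\cat\pair{p,v})$, when defined, begins with $1,n$ for all $v$ extending $0^k$. Such a value lies in $B\wedge W$ only if it equals $1\cat w_e$. Let $y_0:=1\cat n\cat\pair{p,0^\N}$. Suppose that some $\sigma$ extending $0^k$ has no extension $v$ with $\Phi_e(n\cat\pair{p,v})=y_0$. Then we let $v_e:=0^\N$, and $\sigma$ witnesses $(R_e)$. If there is no such $\sigma$, then by continuity $\Phi_e(n\cat\pair{p,v})$ is undefined or equal to $y_0$ for all $v$ extending $0^k$. In this case we let $v_e:=1^\N$, and $0^k$ witnesses $(R_e)$.

Now take a Turing antichain $(u_\xi)_{\xi<\cont}$ whose members compute every $p_e$. For $X\subseteq\cont$, put
\[ C_X:=W\cup\{n_e\cat\pair{p_e,\sigma\cat u_\xi} : e\in\N,\ \sigma\in\N^{<\N},\ \xi\in X\}. \]
Then $A\lem C_X$, and $X\subseteq Y$ implies $B\wedge C_Y\lem B\wedge C_X$. Suppose that $\xi\in X\setminus Y$ and that $\Phi_e$ maps $C_X$ into $B\wedge C_Y$. The point $u_\xi$ computes each member of $C_{\{\xi\}}$ and no member of $C_Y\setminus W$. Hence $\Phi_e$ maps $C_{\{\xi\}}$ into $B\wedge W$, against $(R_e)$. So $X\mapsto B\wedge C_{\cont\setminus X}$ is an embedding.
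\end{proof}

\begin{theorem}[{essentially \cite[Thm.~2.10]{Terwijn}}]\label{thm:medvedev}
Every interval $[A,B]$ of $\Med$ is a finite Boolean algebra or contains a copy of $\Pow(\cont)$.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:medvedev}, we may assume that $A$ is equivalent to $B\wedge F$ for a finite $F\subseteq A$. We may also assume that no member of $F$ computes a member of $B$. If $B\lem p^+$ for all $p\in F$, then by Theorem~\ref{thm:covers} each $B\wedge\{p\}$ is a coatom of $[A,B]$. A distributive lattice whose least element is a finite meet of coatoms is a finite Boolean algebra.

Suppose instead that $B\nlem p^+$ for some $p\in F$. As $A\lem p^+$, it suffices to check that Lemma~\ref{lem:medvedev} applies to $p^+$ and $B$. If it does not, some functional maps $p^+$ into $B\wedge G$ with $G\subseteq p^+$ finite, and it sends some point to the $G$-side. By continuity, there is a string $\sigma$ such that $\pair{p,y}$ computes a member of $G$ for every $y\nlet p$ extending $\sigma$. This is impossible: no member of $G$ is computable from $p$, so the set of $y$ for which $\pair{p,y}$ computes one is meager.
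\end{proof}

The second result will be used to construct gaps.

\begin{lemma}\label{lem:rigid}
There are non-empty sets $A_m$ and $D_z$, for $m\in\N$ and $z\in2^\N$, such that $A_m\lem A_{m+1}\lem D_z$, and such that no computable functional maps $D_z\cup D_{z'}$ into $A_m$ when $z{\restriction}m\ne z'{\restriction}m$.
\end{lemma}

\begin{proof}
Let the $D_z$ be pairwise incomparable Turing degrees, viewed as dense subsets of $\Baire$. Coding strings by numbers, put $A_m:=\{(z{\restriction}m,p) : z\in2^\N,\ p\in D_z\}$. The reductions are clear. By incomparability, a functional mapping $D_z$ into $A_m$ has first output $z{\restriction}m$ on all of $D_z$. By continuity and density, it cannot have a different first output on $D_{z'}$.
\end{proof}

\section{Chains in the Weihrauch degrees}

Our arguments combine three elementary lemmas. Write $f\sqsubseteq g$ if $g$ \emph{tightens} $f$, that is, if $\dom(f)\subseteq\dom(g)$ and $g(p)\subseteq f(p)$ for all $p\in\dom(f)$. This implies $f\lew g$. For non-empty families $\mathcal F$ and $\mathcal H$ of problems, define
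\begin{align*}
\up(\mathcal F)(p)&:=\bigcap\{f(p) : f\in\mathcal F,\ p\in\dom(f)\} &&\text{for } p\in\textstyle\bigcup_{f\in\mathcal F}\dom(f),\\
\low(\mathcal H)(p)&:=\bigcup\{h(p) : h\in\mathcal H\} &&\text{for } p\in\textstyle\bigcap_{h\in\mathcal H}\dom(h).
\end{align*}
We call $\mathcal F$ \emph{compatible} if all values of $\up(\mathcal F)$ are non-empty. In that case $f\sqsubseteq\up(\mathcal F)$ for $f\in\mathcal F$. Dually, $\low(\mathcal H)\sqsubseteq h$ for $h\in\mathcal H$. The first lemma isolates an argument from \cite[Sec.~3]{LMV}.

\begin{lemma}\label{lem:uniform}
If one pair reduces every member of $\mathcal F$ to every member of $\mathcal H$, then $\mathcal F$ is compatible and the same pair reduces $\up(\mathcal F)$ to $\low(\mathcal H)$. In particular, a problem bounds only countably many members of a family of pairwise incompatible problems.
\end{lemma}

\begin{proof}
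Let $(\Phi,\Psi)$ be the pair and let $p$ be an instance of some member of $\mathcal F$. Then $\Phi(p)$ is an instance of every $h\in\mathcal H$. If $q\in h(\Phi(p))$ for some $h\in\mathcal H$, then $\Psi(p,q)\in f(p)$ for each $f\in\mathcal F$ defined at $p$. The last claim holds because there are countably many pairs.
\end{proof}

Call a problem \emph{small} if its domain is countable and each of its values is co-countable. There are $\cont$ small problems.

\begin{lemma}\label{lem:small}
If $\mathcal G$ is countable and $f\nlew g$ for all $g\in\mathcal G$, then there is a small $s\sqsubseteq f$ such that $s\nlew g$ for all $g\in\mathcal G$.
\end{lemma}

\begin{proof}
For each $g\in\mathcal G$ and each pair $(\Phi,\Psi)$, choose $p\in\dom(f)$ at which the pair fails. If there is $q\in g(\Phi(p))$ for which $\Psi(p,q)$ is defined and not in $f(p)$, mark one such value $\Psi(p,q)$ as forbidden for $p$. Let $\dom(s)$ consist of the chosen points, and let $s(p)$ consist of all points not forbidden for $p$. Every chosen failure is still a failure for $s$.
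\end{proof}

For the rest of the paper, fix a family $\mathcal Z$ of $\cont$ infinite subsets of $\N$ with pairwise finite intersections. On this family Lemma~\ref{lem:chi} has a dual.

\begin{lemma}\label{lem:ad}
If $f$ is not computable, then $f\lew\chi_z$ for only countably many $z\in\mathcal Z$.
\end{lemma}

\begin{proof}
If one pair works for distinct $z,z'\in\mathcal Z$, then $f\lew\low(\{\chi_z,\chi_{z'}\})\sqsubseteq\chi_{z\cap z'}$. The last problem is computable because $z\cap z'$ is finite.
\end{proof}

We can now describe the order types of chains. Shafer \cite[Thm.~4.3.1]{Shafer} compared the chains of $\Med$ with those of $\Pow(\cont)$, and the existence claims below are obtained from his method in \cite{LMV}. The new point is that $\Wei$ has no further chains.

\begin{theorem}\label{thm:types}
The partial orders $\Wei$ and $\Pow(\cont)$ embed in each other. A non-empty linear order $L$ is the order type of
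\begin{enumerate}
\item a chain in $\Wei$ iff $L$ embeds in $\Pow(\cont)$;
\item a chain with no upper bound in $\Wei$ iff $L$ embeds in $\Pow(\cont)$ and has uncountable cofinality;
\item a chain in $\Wei_0$ with no lower bound in $\Wei_0$ iff $L$ embeds in $\Pow(\cont)$ and has uncountable coinitiality.
\end{enumerate}
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:small}, the map $f\mapsto\{s : s\text{ is small and }s\lew f\}$ embeds $\Wei$ in the power set of a set of size $\cont$. Conversely, let $(p_\xi)_{\xi<\cont}$ be a Turing antichain and put $P(X):=\{p_\xi : \xi\in X\}$. Then $X\mapsto\id_{P(X)}$ is an embedding. This gives (1). It also gives the forward implications in (2) and (3), since countable subsets of $\Wei_0$ have upper and lower bounds in $\Wei_0$.

Let $x\mapsto X_x$ embed $L$ in $\Pow(\cont)$. If $L$ has uncountable cofinality, put $X:=\bigcup_x X_x$ and $f_x:=c_{P(X\setminus X_x)}$. An upper bound for this chain would make a cofinal subfamily compatible, but the solution sets of a cofinal subfamily have empty intersection. If $L$ has uncountable coinitiality, we may assume $\bigcap_x X_x=\emptyset$, and we put $f_x:=\id_{P(X_x)}$. Any given point computes only countably many $p_\xi$, and some $P(X_x)$ omits all of them. So no non-empty problem is a lower bound.
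\end{proof}

\begin{corollary}
The existence of a chain of size $2^\cont$ in $\Wei$ is independent of ZFC. There is a chain of type $\omega_2^*$ in $\Wei_0$ with no lower bound in $\Wei_0$ iff CH fails.
\end{corollary}

\begin{proof}
The existence of a chain of size $2^\cont$ in $\Pow(\cont)$ is independent of ZFC; see \cite[Thm.~4.3.1 and Cor.~4.3.2]{Shafer}. Moreover, $\omega_2^*$ embeds in $\Pow(\cont)$ iff $\omega_2\le\cont$.
\end{proof}

We next remove all restrictions from the criteria for upper bounds and intermediate degrees given in \cite{LMV}. The countable case is modeled on the classical proof that $\Pow(\omega)/\mathrm{fin}$ has no countable gaps.

\begin{theorem}\label{thm:interpolation}
Let $\mathcal F$ and $\mathcal H$ be non-empty families of problems.
\begin{enumerate}
\item $\mathcal F$ has an upper bound iff it is a countable union of compatible families.
\item $(\mathcal F,\mathcal H)$ has an interpolant iff we can write $\mathcal F=\bigcup_{n\in\N}\mathcal F_n$ and $\mathcal H=\bigcup_{m\in\N}\mathcal H_m$ so that, for all $n$ and $m$, one pair reduces every member of $\mathcal F_n$ to every member of $\mathcal H_m$.
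\end{enumerate}
In particular, if $\mathcal F$ and $\mathcal H$ are countable and $f\lew h$ for all $f\in\mathcal F$ and $h\in\mathcal H$, then there is an interpolant.
\end{theorem}

\begin{proof}
For the forward implications, let $g$ be an upper bound or an interpolant. Sort the members of $\mathcal F$ by a pair reducing them to $g$, and those of $\mathcal H$ by a pair reducing $g$ to them. Then apply Lemma~\ref{lem:uniform} for (1), and compose the pairs for (2).

For the converses, we may assume that all the pieces are non-empty. In (1), $\bigsqcup_n\up(\mathcal F_n)$ is an upper bound. In (2), let $f_n:=\up(\mathcal F_n)$ and $h_m:=\low(\mathcal H_m)$, so that $f_n\lew h_m$ by Lemma~\ref{lem:uniform}. Put
\[ g:=\bigsqcup_{n\in\N}(f_n\sqcap h_0\sqcap\dots\sqcap h_n). \]
The $n$-th summand is equivalent to $f_n$, so $f_n\lew g$. Fix $m$. The summands with $n\ge m$ reduce to $h_m$ uniformly in $n$, by projection. Each of the finitely many others also reduces to $h_m$. Hence $g\lew h_m$.
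\end{proof}

Thus every chain of type $\omega+\omega^*$ extends to one of type $\omega+1+\omega^*$. This fails as soon as one side is uncountable.

\begin{proposition}\label{prop:gaps}
There are chains of types $\omega_1+\omega^*$ and $\omega+\omega_1^*$ in $\Wei$ whose two parts have no interpolant.
\end{proposition}

\begin{proof}
Take the sets of Lemma~\ref{lem:rigid} and distinct $z_\alpha\in2^\N$ for $\alpha<\omega_1$. Put $k_\alpha:=\id_{D_{z_\alpha}}$ and $h_m:=\id_{A_m}$, so that $k_\alpha\lew h_{m+1}\lew h_m$. If $g$ interpolated these two families, then one pair would reduce two of the $k_\alpha$ to $g$. Composing it with a reduction of $g$ to $h_m$, for large $m$, would contradict Lemma~\ref{lem:rigid}.

By Theorem~\ref{thm:interpolation}, we can recursively choose $f_\alpha$ above $k_\alpha$ and all earlier $f_\beta$, and below all $h_m$. The monotone sequences $(f_\alpha)$ and $(h_m)$ have no interpolant. In particular, neither is eventually constant, and strictly monotone subsequences give a chain of type $\omega_1+\omega^*$. For the other type, argue dually with $c_{A_m}\lew c_{A_{m+1}}\lew c_{D_{z_\alpha}}$, applying Lemma~\ref{lem:rigid} to the backward functional.
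\end{proof}

We now show that infinite intervals are as large as possible.

\begin{theorem}\label{thm:intervals}
Every interval $[h,f]$ of $\Wei$ is a finite Boolean algebra or contains a copy of $\Pow(\cont)$. In the second case it contains a copy of $\Wei$ and has size $2^\cont$.
\end{theorem}

\begin{proof}
The last sentence follows from Theorem~\ref{thm:types}. If $f\lew h\sqcup\id$, then by distributivity $g\mapsto g\sqcap\id$ is an isomorphism from $[h,f]$ onto $[h\sqcap\id,f\sqcap\id]$, with inverse $k\mapsto h\sqcup k$, and Theorem~\ref{thm:medvedev} applies. Otherwise, fix a small $s\sqsubseteq f$ with $s\nlew h\sqcup\id$.

Call a pair \emph{evasive for $z$} if it reduces $s\sqcap\chi_z$ to $h\sqcup\chi_z$ and answers on the $s$-side whenever it calls $\chi_z$. We claim that no pair is evasive for two distinct $z,z'\in\mathcal Z$. Suppose one is, fix $n$ with $\chi_z(n)\ne\chi_{z'}(n)$, and run the pair on $(p,n)$ for $p\in\dom(s)$. If it calls $h$, its output is correct for both $z$ and $z'$, so it lies on the $s$-side. If it calls the other summand at $m$, then the reply $\chi_{z\cap z'}(m)$ is correct for $z$ or for $z'$, and so again leads to a solution of $s$. Thus $s\lew h\sqcup\chi_{z\cap z'}\lew h\sqcup\id$, a contradiction. We can therefore fix $z\in\mathcal Z$ for which no pair is evasive.

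Let $(u_\xi)_{\xi<\cont}$ be a Turing antichain whose members compute every instance of $s$, and put $u_{\xi,k}:=0^k\cat1\cat u_\xi$. For $X\subseteq\cont$, let $G_X$ be the problem given by
\[ G_X(n,0^\N):=\chi_z(n),\qquad G_X(n,u_{\xi,k}):=2\qquad(n,k\in\N,\ \xi\in X). \]
The problems $g_X:=h\sqcup(s\sqcap G_X)$ lie in $[h,f]$ and increase with $X$. It remains to show that $s\sqcap G_X\nlew g_Y$ if there is $\xi\in X\setminus Y$. Suppose that $(\Phi,\Psi)$ is such a reduction.

Assume that $\Phi$ sends the instance $(p,n,0^\N)$ to an instance $(p',m,u')$ of $s\sqcap G_Y$. For large $k$, by continuity, it sends $(p,n,u_{\xi,k})$ to an instance $(p'',m,u'')$ of $s\sqcap G_Y$ with the same $m$. Both $u'$ and $u''$ are computable from $u_\xi$, so both equal $0^\N$. Hence $y:=(1,\chi_z(m))$ is a correct reply to both calls. If $\Psi((p,n,0^\N),y)$ were the answer $\chi_z(n)$ on the $G_X$-side, then $\Psi((p,n,u_{\xi,k}),y)$ would give the same answer for large $k$, whereas the correct value is $2$. So $\Psi((p,n,0^\N),y)$ lies on the $s$-side.

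We obtain an evasive pair for $z$ as follows. On $(p,n)$, simulate $(\Phi,\Psi)$ on $(p,n,0^\N)$. Pass on a call to $h$ unchanged, and answer a call $(p',m,u')$ with $(1,\chi_z(m))$. This contradicts the choice of $z$.
\end{proof}

\subsection{Maximal chains}

We begin with the lower bound. It needs an argument because $\Wei$ is not dense.

\begin{theorem}\label{thm:reals}
Every maximal chain in $\Wei$ contains a copy of $(\mathbb R,<)$.
\end{theorem}

\begin{proof}
Let $C$ be a maximal chain. For $x\lew y$ in $C$, write $x\approx y$ and $y\approx x$ if $C\cap[x,y]$ contains no strictly increasing $\omega$-sequence. This is an equivalence relation with convex classes. Countable sets have strict upper bounds in $\Wei$, so $C$ has uncountable cofinality, and there are at least two classes.

Let $M(f)$ be the set of points that compute an instance of $f$. This set is monotone in $f$, and $M(\bigsqcup_n f_n)=\bigcup_n M(f_n)$.

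\smallskip
\textbf{Claim:} If $x\approx y$, $x\lew y$, $g\lew y$, and $M(g)\subseteq M(x)$, then $g\lew x$.

Otherwise, since $x\approx y$, there is a largest $v\in C\cap[x,y]$ with $g\nlew v$. All members of $C$ strictly above $v$ bound $v\sqcup g$. By the maximality of $C$, it follows that $v\sqcup g$ is a minimal cover of $v$ in $\Wei$. But $M(v\sqcup g)=M(v)$, against Theorem~\ref{thm:covers}. This proves the claim.

\smallskip
We show that no two classes $K<K'$ are adjacent. Suppose they are, and fix $y\in K'$. Between a member of $K$ and $y$ there is a strictly increasing sequence $(x_n)$ in $C$. By the definition of $\approx$, it must lie in $K$ and be cofinal in $K$. Put $g:=y\sqcap\bigsqcup_n x_n$. Then $g$ is strictly above all of $K$, and $M(g)\subseteq M(x)$ for each $x\in K'$. By the claim, $g$ is a lower bound for $K'$. If $u$ is any upper bound for $(x_n)$, then $g\sqcap u$ is also strictly above $K$ and a lower bound for $K'$. By maximality, both $g$ and $g\sqcap u$ belong to $C$, so both are the least element of $K'$. Hence $g\lew u$. Thus $g$ is the supremum of $(x_n)$, against Theorem~\ref{thm:HP}.

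The classes are therefore densely ordered, and $C$ contains a copy $(x_a)_{a\in\mathbb Q}$ of the rationals. For irrational $t$, Theorem~\ref{thm:interpolation} gives an interpolant $g$ of $(\{x_a : a<t\},\{x_a : a>t\})$. If no member of $C$ interpolated these sets, then $g$ would be comparable with all of $C$ without belonging to it. So $C$ has a member in every irrational cut.
\end{proof}

For the upper bound we cannot diagonalize against all $2^\cont$ degrees one at a time. Instead, we construct classes of only $\cont$ problems that are closed under $\up$ and $\low$, and show that a chain which is maximal within such a class cannot be extended from outside.

\begin{lemma}\label{lem:cells}
Let $\mathcal L$ be a non-empty countable chain of non-empty problems. Let $\mathcal R$ be either empty or of the form $\{r\}$, where $r$ is an upper bound for $\mathcal L$ and $\dom(r)$ is a countable union of sets $D$, each with $\id_D$ reducible to some member of $\mathcal L$. Then the partial order $I$ of interpolants of $(\mathcal L,\mathcal R)$ has a maximal chain of size at most $\cont$.
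\end{lemma}

\begin{proof}
Let $\varphi:=\bigsqcup(\mathcal L\cup\mathcal R)$. Partition $\dom(\varphi)$ into countably many non-empty \emph{cells}, so that the domain of each summand is a union of cells and, for each cell $D$, the problem $\id_D$ reduces to a member of $\mathcal L$.

A \emph{query} is a tuple $w=(n,p_1,\dots,p_m)$ with $n\in\N$, $m\ge1$, and $p_i\in\dom(\varphi)$. Its \emph{type} is $(n,D_1,\dots,D_m)$, where $D_i$ is the cell of $p_i$. A \emph{label} for this type is an element of $\N\times\{0,\dots,m\}$. An \emph{answer} to $w$ with label $(t,i)$ is a triple $(t,i,q)$, where $q\in\varphi(p_i)$ if $i\ge1$, and $q$ is arbitrary if $i=0$. A \emph{pattern} is a partial function $k$ that assigns non-empty sets of labels to types. It defines a problem $F_k$. The instances of $F_k$ are the queries whose type $\tau$ lies in $\dom(k)$, and the solutions are the answers with label in $k(\tau)$.

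Let $\mathcal Q$ be the set of all $F_k$. There are countably many types and labels, so $|\mathcal Q|\le\cont$. We use three closure properties.
\begin{enumerate}
\item[(Q1)] Each member of $\mathcal L\cup\mathcal R$ is equivalent to a member of $\mathcal Q$. To see this, assign $\{(0,1)\}$ to the types $(0,D)$ with $D$ a cell of the corresponding summand.
\item[(Q2)] $\mathcal Q$ is closed under $\low$, and under $\up$ for compatible families. Indeed, these operations take unions and intersections of sets of types and of labels.
\item[(Q3)] $\mathcal Q$ is closed under countable $\bigsqcup$ and under $\sqcap$, up to equivalences whose witnessing pairs do not depend on the patterns. For $\bigsqcup$, code the index of the summand into $n$. For $\sqcap$, combine the queries $(n,p_1,\dots,p_m)$ and $(n',p'_1,\dots,p'_{m'})$ into $(\pair{n,n',m},p_1,\dots,p_m,p'_1,\dots,p'_{m'})$. A label $(t,i)$ of the first becomes $(2t,i)$. A label $(t,i)$ of the second becomes $(2t+1,m+i)$ if $i\ge1$, and $(2t+1,0)$ if $i=0$.
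\end{enumerate}

Let $C$ be a maximal chain among the degrees in $I$ that have a representative in $\mathcal Q$. Suppose that $g\in I\setminus C$ is comparable with all of $C$. Then $g$ has no representative in $\mathcal Q$, so it lies strictly between the chains
\[ \mathcal L':=\mathcal L\cup\{x\in C : x\ltw g\}\quad\text{and}\quad\mathcal R':=\mathcal R\cup\{x\in C : g\ltw x\}. \]
We represent their members by problems in $\mathcal Q$. It suffices to find $q\in\mathcal Q$ strictly between $\mathcal L'$ and $\mathcal R'$, since this contradicts the choice of $C$.

Suppose that $\mathcal L'$ has uncountable cofinality. Then one pair reduces all members of a cofinal $\mathcal X\subseteq\mathcal L'$ to $g$, and $q:=\up(\mathcal X)$ works by Lemma~\ref{lem:uniform} and (Q2). If $\mathcal R'$ has uncountable coinitiality, we use $\low$ in the same way. So assume that $l_0\lew l_1\lew\cdots$ is cofinal in $\mathcal L'$, and take this sequence constant if $\mathcal L'$ has a maximum.

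Suppose that $\mathcal R'=\emptyset$. For a fixed cell $D$, the patterns $(n,D)\mapsto\{(\chi_z(n),0)\}$, for $z\subseteq\N$, give $\cont$ pairwise incompatible problems. One of them is not below $\bigsqcup_e l_e$, and its join with $\bigsqcup_e l_e$ works.

We are left with the case where $\mathcal R'$ has a coinitial sequence $(r_e)_{e\in\N}$, possibly with repetitions. By (Q3), there are $\rho_e\in\mathcal Q$ with $\rho_e\eqw r_0\sqcap\dots\sqcap r_e$ and with $\rho_e\lew r_m$ uniformly in $e\ge m$. We will choose problems $u_{e,t}\in\mathcal Q$, for $e,t\in\N$. For $T\subseteq\N^2$, put
\[ u_T:=\bigsqcup_{(e,t)\in T}u_{e,t},\qquad q_T:=l_0\sqcup u_T, \]
where the summand $u_{e,t}$ carries the index $\pair{e,t}$. Our choice will satisfy the following conditions.
\begin{enumerate}
\item[(a)] Each $u_{e,t}$ reduces to a member of $\mathcal L'$.
\item[(b)] One pair reduces $u_{e,t}$ to $\rho_e$ for all $e$ and $t$.
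\item[(c)] If $T$ is the graph of a total function, then $q_T$ is strictly above all of $\mathcal L'$.
\end{enumerate}

If $\mathcal L'$ has no maximum, let $u_{e,t}$ be the representative of $l_e\sqcap\rho_e$ given by (Q3). It is equivalent to $l_e$, and (a)--(c) follow.

Suppose that $l_0$ is the maximum of $\mathcal L'$. List all pairs as $(\pi_e)_{e\in\N}$, and let $\pi_{e,t}$ be the pair that acts on an instance $w$ as $\pi_e$ acts on $(\pair{e,t},w)$. Since $l_0\ltw g\lew\rho_e$, the pair $\pi_{e,t}$ fails to reduce $\rho_e$ to $l_0$ at some query. Let $\tau$ be the type of this query, and let $S$ be the set of labels that $\rho_e$ assigns to $\tau$. Consider the two patterns with domain $\{\tau\}$ and values $S\cup\{(0,0)\}$ and $S\cup\{(1,0)\}$. These values intersect in $S$. So by Lemma~\ref{lem:uniform}, $\pi_{e,t}$ fails to reduce at least one of the two corresponding problems to $l_0$. Let $u_{e,t}$ be such a problem. It admits a label with second coordinate $0$, so it is computable. It therefore reduces to $\id_D$, where $D$ is the first cell of $\tau$, and (a) holds. Condition (b) holds because $u_{e,t}\sqsubseteq\rho_e$. Finally, if $(e,t)\in T$, then $\pi_e$ does not reduce $u_T$ to $l_0$. This gives (c).

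Now let $T$ be the graph of a total function and fix $m$. By (b), the summands of $u_T$ with $e\ge m$ reduce to $r_m$ uniformly. The finitely many others reduce to $r_m$ by (a). Hence $q_T$ is a lower bound for $\mathcal R'$, and it has a representative in $\mathcal Q$ by (Q3). If $\mathcal R'$ has no minimum, we are done.

Otherwise, let $r'$ be the minimum, and let $T$ range over an uncountable family of graphs of total functions with pairwise finite intersections. If $r'\lew q_T$ for all of them, then one pair works for two distinct $T$ and $T'$. Hence
\[ r'\lew\low(\{q_T,q_{T'}\})=q_{T\cap T'}. \]
As $T\cap T'$ is finite, (a) shows that $r'$ reduces to a member of $\mathcal L'$, which is false. So some $q_T$ is strictly below $r'$, as required.
\end{proof}

To apply the lemma, we cut the lower cone of a problem into $\cont$ pieces according to the Turing degrees of the instances.

\begin{theorem}\label{thm:maxchain}
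Every Weihrauch degree belongs to a maximal chain of size $\cont$.
\end{theorem}

\begin{proof}
It suffices to treat a problem $f\ne\emptyset$. List $\Baire$ as $(x_\alpha)_{\alpha<\cont}$. Let $E_\alpha$ be the countable set of Turing degrees that are computable from $x_\alpha$ and from no earlier $x_\beta$. Order the blocks $E_\alpha$ by their indices, and order each block by a linear extension of Turing reducibility. The result is a linear extension of the order of the Turing degrees. It has at most $\cont$ final segments, since each non-empty one is determined by an index $\alpha$ and a subset of $E_\alpha$. Each of them has a countable coinitial subset.

We regard a final segment $K$ as a subset of $\Baire$. It is closed upward under Turing reducibility. Let $f_K$ be the problem $\pair{p,y}\mapsto f(p)$, defined on those $\pair{p,y}\in K$ with $p\in\dom(f)$. For every problem $g$,
\begin{equation}\label{eq:fK}
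g\lew f_K\iff g\lew f\text{ and }\dom(g)\subseteq K.
\end{equation}
The forward implication follows from upward closure. For the converse, replace a forward functional $\Phi$ by $x\mapsto\pair{\Phi(x),x}$, which preserves Turing degrees.

For each non-empty final segment $K$, we define a chain $C_K$ of size at most $\cont$.
\begin{itemize}
\item Suppose that $K$ has no first degree. Write $K=\bigcup_n K_n$ with non-empty final segments $K_0\subsetneq K_1\subsetneq\cdots$. Every final segment properly contained in $K$ is contained in some $K_n$. As $\dom(f_K)=\bigcup_n\dom(f_{K_n})$, Lemma~\ref{lem:cells} applies to $\{f_{K_n} : n\in\N\}$ and $\{f_K\}$. Let $C_K$ be the resulting chain.
\item Suppose that $K$ has a first degree $d$. Put $K^-:=K\setminus d$ and fix $p\in d$. If $\id_p\nlew f$, then $f_K=f_{K^-}$, and we let $C_K:=\emptyset$. Otherwise, \eqref{eq:fK} and Theorem~\ref{thm:covers} show that $l:=f_{K^-}\sqcup\id_p$ is a minimal cover of $f_{K^-}$ and that $l\lew f_K$. The domain of $f_K$ is the union of $\dom(f_{K^-})$ and countably many singletons of degree $d$. So Lemma~\ref{lem:cells} gives a maximal chain $C_K$ of $[l,f_K]$. Note that $l\in C_K$.
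\end{itemize}
The same lemma, with $\mathcal R=\emptyset$, gives a maximal chain $C_\infty$ of the upper cone of $f$. Let $C$ consist of all the $f_K$, including $f_\emptyset=\emptyset$, together with the members of all the $C_K$ and of $C_\infty$. The members of $C_K$ lie below $f_K$ and above $f_{K'}$ for each $K'\subsetneq K$. So $C$ is a chain of size at most $\cont$, and it contains $f$.

Let $g\ne\emptyset$ be comparable with all of $C$. If $f\lew g$, then $g\in C_\infty$. Otherwise $g\lew f$, and we let $K$ be the least final segment containing $\dom(g)$. By \eqref{eq:fK} and comparability, $f_{K'}\ltw g\lew f_K$ for all final segments $K'\subsetneq K$. If $K$ has no first degree, then $g\in C_K$ by the maximality of $C_K$. If it has one, then $f_{K^-}\ltw g\lew f_K$, so $l$ was defined. Since $g$ is comparable with the minimal cover $l$ of $f_{K^-}$, we have $l\lew g$, and again $g\in C_K$. Thus $C$ is maximal, and $|C|=\cont$ by Theorem~\ref{thm:reals}.
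\end{proof}

\subsection{Cofinality and coinitiality}

Two directed orders are \emph{Tukey equivalent} if there are maps in both directions that send unbounded sets to unbounded sets. We write $[X]^{\le\omega}$ for the set of countable subsets of $X$, ordered by inclusion.

\begin{theorem}\label{thm:cof}
No union of fewer than $2^\cont$ chains is cofinal in $\Wei$. In particular, the set-cofinality of $\Wei$ is $2^\cont$. Moreover, $\Wei$ is Tukey equivalent to $[2^\cont]^{\le\omega}$, and $\Wei_0$ with the reverse order is Tukey equivalent to $[\cont]^{\le\omega}$.
\end{theorem}

\begin{proof}
Let $\mathcal T$ be the set of total functions $\Baire\to\{0,1\}$. It has size $2^\cont$ and its members are pairwise incompatible, so each degree bounds only countably many of them. The union of a $\subseteq$-chain of countable sets has size at most $\aleph_1$. Hence the members of a chain in $\Wei$ together bound at most $\aleph_1$ members of $\mathcal T$. Since $\aleph_1<2^\cont=|\Wei|$, the first two claims follow.

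Send each countable subset of $\mathcal T$ to an upper bound for it. An unbounded family in $[\mathcal T]^{\le\omega}$ has uncountable union, so its image is unbounded. In the other direction, send $g$ to $\{g\}\in[\Wei]^{\le\omega}$. This works because unbounded subsets of $\Wei$ are uncountable.

For $\Wei_0$, send a countable $S\subseteq\Baire$ to $\id_x$, where $x$ computes all members of $S$. If the image of a family has a non-empty lower bound, then any instance of that bound computes every point in the union of the family, so the union is countable. In the other direction, send each degree to $\{p\}$, where $p$ is an instance of one of its representatives. If a set of degrees uses only countably many such $p$, and $x$ computes them all, then $\id_x$ is a lower bound for the set.
\end{proof}

\section{Antichains}

Apart from $\{\emptyset\}$, every maximal antichain in $\Wei$ has size at least $\cont$ \cite[Sec.~4]{LMV}. To attain this bound, we make every non-computable small problem comparable with a member of the antichain. At the same time, we ensure that each non-computable problem lies below only countably many members. Lemma~\ref{lem:small} then transfers comparability from the small problems to all non-computable problems.

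\begin{lemma}\label{lem:antichain}
Let $\mathcal B$ be an antichain in $\Wei_0$. Assume that
\begin{enumerate}
\item[(i)] $\mathcal B$ is countable, or
\item[(ii)] $\mathcal B$ is a maximal antichain of the computable degrees.
\end{enumerate}
Then $\mathcal B$ can be extended to a maximal antichain of $\Wei$ by adding at most $\cont$ degrees.
\end{lemma}

\begin{proof}
The \emph{tasks} are the non-computable small problems and, in case (i) only, the problems $\id_D$ with $D$ co-countable. List the tasks in order type $\cont$. Starting from $\mathcal B$, we add at most one problem for each task, and we take unions at limit stages. Each added problem will be non-computable and reducible to $\chi_z$ for some $z\in\mathcal Z$ that has not been used before.

Consider a task, and let $\mathcal A'$ be the antichain built so far. Let $\mathcal G$ consist of $\id$ and the non-computable members of $\mathcal A'$. Then $|\mathcal G|<\cont$, and a problem below no member of $\mathcal G$ is non-computable and below no member of $\mathcal A'$. If the task is comparable with a member of $\mathcal A'$, we do nothing. Otherwise there are two cases.

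Suppose that the task is a non-computable small problem $s$. It is below no member of $\mathcal G$. By Lemma~\ref{lem:chi}, there is an unused $z\in\mathcal Z$ such that $s\sqcap\chi_z$ is below no member of $\mathcal G$. This problem is above no member of $\mathcal A'$, because the same is true of $s$. We add $s\sqcap\chi_z$.

Suppose that the task is $\id_D$. We are then in case (i), so $|\mathcal A'|<\cont$. For each $a\in\mathcal A'$, choose a small $s_a\sqsubseteq a$ with $s_a\nlew\id_D$. Fewer than $\cont$ points are computable from an instance of some $s_a$, so we can fix a point $x$ that is not. Let $\chi_z^x$ be the problem $(n,x)\mapsto\chi_z(n)$, with domain $\N\times\{x\}$. These problems are pairwise incompatible as $z$ varies. By Lemma~\ref{lem:uniform}, there is an unused $z\in\mathcal Z$ such that $\chi_z^x$ is below no member of $\mathcal G$. A reduction of $s_a$ to $\id_D\sqcup\chi_z^x$ could never call the second summand, so there is no such reduction. Hence $\id_D\sqcup\chi_z^x$ is incomparable with all members of $\mathcal A'$. It reduces to $\chi_z$, and we add it.

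Let $\mathcal A$ be the final antichain. Every task is comparable with one of its members. We show that the same holds for an arbitrary problem $g$.

Assume first that $g$ is non-computable and below no member of $\mathcal A$. By Lemma~\ref{lem:small}, there is a non-computable small $s_0\sqsubseteq g$. By Lemma~\ref{lem:ad}, only countably many of the added problems are above $s_0$. The same is true of the members of $\mathcal B$, in both cases (i) and (ii). Applying Lemma~\ref{lem:small} again, we find a small $s_1\sqsubseteq g$ that is below none of these countably many problems. Then $s:=\up(\{s_0,s_1\})\sqsubseteq g$ is small, non-computable, and below no member of $\mathcal A$. As $s$ is a task, it is above a member of $\mathcal A$, and so is $g$.

Assume now that $g$ is computable, say $g=\id_E$. In case (ii), it is comparable with a member of $\mathcal B$. In case (i), suppose that $g$ is above no member of $\mathcal B$. For each computable $b\in\mathcal B$ we have $E\nlem\dom(b)$. So for each computable functional $\Phi$ we can choose $p\in\dom(b)$ such that $\Phi(p)$ is undefined or not in $E$. Let $D\supseteq E$ be the complement of the countably many values $\Phi(p)$ obtained in this way. Then $\id_D$ is above no computable member of $\mathcal B$, and hence above no member of $\mathcal A$. As $\id_D$ is a task, it is below a member of $\mathcal A$, and so is $g$.
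\end{proof}

Case (i), together with the lower bound from \cite{LMV}, gives the main result of this section.

\begin{theorem}\label{thm:maxantichain}
Every countable antichain in $\Wei_0$ is contained in a maximal antichain of $\Wei$ of size $\cont$. \qed
\end{theorem}

Case (ii) produces further sizes.

\begin{theorem}\label{thm:powers}
For every infinite cardinal $\lambda\le\cont$, both $\Med$ and $\Wei$ have a maximal antichain of size $2^\lambda$.
\end{theorem}

\begin{proof}
Since $2^\lambda\ge\cont$, by Lemma~\ref{lem:antichain} it is enough to treat $\Med$. We adapt the construction of smaller maximal antichains in \cite[Sec.~2]{LMV}. Let $(p_{\alpha,i})_{\alpha<\lambda,\,i<2}$ be a Turing antichain. For $\alpha<\lambda$ and $t\colon\lambda\to2$, put
\[ P_\alpha:=\{p_{\alpha,0},p_{\alpha,1}\},\qquad U_t:=\{q : q\nlet p_{\alpha,t(\alpha)}\text{ for all }\alpha<\lambda\}. \]
The $P_\alpha$ are pairwise incomparable. The point $p_{\alpha,t(\alpha)}$ computes no member of $U_t$, and it belongs to $P_\alpha$ and to each $U_{t'}$ with $t'(\alpha)\ne t(\alpha)$. So $U_t\nlem P_\alpha$, and $U_t\nlem U_{t'}$ for $t'\neq t$. For $\beta\ne\alpha$, the point $p_{\beta,1-t(\beta)}\in U_t$ shows that $P_\alpha\nlem U_t$. Thus these sets form an antichain of size $2^\lambda$.

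Let $E\subseteq\Baire$. If, for some $\alpha$, both points of $P_\alpha$ compute members of $E$, then $E\lem P_\alpha$. Otherwise, choose $t$ so that no $p_{\alpha,t(\alpha)}$ computes a member of $E$. Then $E\subseteq U_t$, and so $U_t\lem E$.
\end{proof}

If $2^\cont=\cont^+$, then the sizes of maximal antichains in $\Wei$ are therefore exactly $1$, $\cont$, and $2^\cont$. In general, the cardinals between $\cont$ and $2^\cont$ need not all occur. We show this by a standard isomorphism-of-names argument; see \cite[Chs.~II and~VII]{Kunen} for the facts on $\Delta$-systems and forcing.

\begin{theorem}\label{thm:independence}
The statement that every cardinal $\kappa$ with $\cont\le\kappa\le2^\cont$ is the size of a maximal antichain in $\Wei$ is independent of ZFC.
\end{theorem}

\begin{proof}
The statement holds under GCH by Theorem~\ref{thm:powers}. For its failure, force over a model of GCH with the countable partial functions from $\omega_4$ to $2$. This forcing is countably closed and has the $\aleph_2$-chain condition. It adds no reals and preserves cardinals, and it forces $\cont=\aleph_1$ and $2^\cont=\aleph_4$. We show that no antichain of size $\aleph_3$ is maximal in the extension.

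Suppose that a condition $p$ forces $(\dot a_\xi)_{\xi<\omega_3}$ to be pairwise incomparable problems. A problem is a subset of $\Baire\times\Baire$, which is a ground-model set of size $\aleph_1$. So we may take each $\dot a_\xi$ to be a nice name that uses only coordinates in a set $S_\xi\supseteq\dom(p)$ of size $\aleph_1$. Since $\aleph_2^{\aleph_1}=\aleph_2$ in the ground model, there is $E\subseteq\omega_3$ of size $\aleph_3$ such that $(S_\xi)_{\xi\in E}$ is a $\Delta$-system. Its root $R$ contains $\dom(p)$.

Fix $S\subseteq\omega_4$ of size $\aleph_1$ and disjoint from every $S_\xi$ with $\xi<\omega_3$. For $\xi\in E$, let $\theta_\xi$ be the automorphism of the forcing that exchanges the coordinates in $S_\xi\setminus R$ with those in some subset of $S$ and fixes all others. Then $\theta_\xi(\dot a_\xi)$ is a nice name that uses only coordinates in $R\cup S$. There are at most $\aleph_2$ such names. After shrinking $E$, we may assume that $\theta_\xi(\dot a_\xi)$ is the same name $\dot g$ for all $\xi\in E$.

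Given $\eta<\omega_3$, choose $\xi\in E\setminus\{\eta\}$ such that $S_\xi\setminus R$ is disjoint from $S_\eta$. Then $\theta_\xi$ fixes $p$ and $\dot a_\eta$, and it sends $\dot a_\xi$ to $\dot g$. So $p$ forces that $\dot g$ is a problem incomparable with $\dot a_\eta$. As $\eta$ was arbitrary, $p$ forces that the antichain is not maximal.
\end{proof}

\section{Open questions}

Theorems~\ref{thm:maxantichain}--\ref{thm:independence} give the least and the greatest size of a non-trivial maximal antichain, and show that the range between them can have holes. The counting argument in Theorem~\ref{thm:independence} does not apply to the successor of $\cont$.

\begin{open}
Does ZFC prove that $\Wei$ has a maximal antichain of size $\cont^+$?
\end{open}

Our result on chains prescribes only one degree in advance, while our result on antichains prescribes countably many.

\begin{open}
Is every countable chain in $\Wei$ contained in a maximal chain of size $\cont$?
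\end{open}

Lastly, Theorem~\ref{thm:interpolation} tells us when a given cut can be filled, but we have determined which types of gaps exist only in the smallest cases.

\begin{open}
For which infinite regular cardinals $\kappa,\lambda\le\cont$ is there a chain of type $\kappa+\lambda^*$ in $\Wei$ whose two parts have no interpolant?
\end{open}

\end{document}
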